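# Anderson's Orthogonality Catastrophe for the Luttinger Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the squared overlap, $\mathcal D_L$, of the ground states of a one-dimensional interacting Fermi system with and without a backscattering impurity. The system is the bosonized Luttinger model of length $2L$. For every repulsive interaction and every impurity strength, $L^{1/8}\mathcal D_L$ converges to a positive constant. This proves the universal exponent predicted in 1993–94. For every attractive interaction and every impurity strength, $\mathcal D_L$ itself converges to a positive constant.

**Keywords.** Luttinger liquid, ground-state overlap, boundary sine-Gordon model, thermodynamic limit.

## 1. Introduction

P. W. Anderson [2] found in 1967 that a single impurity makes the ground state of a large Fermi gas almost orthogonal to the original one. For free fermions the overlap decays like a power of the system size, and the exponent varies continuously with the impurity. In one dimension, an arbitrarily weak interaction between the fermions is expected to change this picture completely. We prove that it does.

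We use the standard bosonized description [14] of spinless fermions in $[-L,L]$, $L\ge2$, with an impurity at the origin. The interaction enters through the Luttinger parameter $K>0$. It is repulsive for $K<1$ and attractive for $K>1$. The density modes involved in backscattering have frequencies $\omega_n$ and couplings $g_n$, $n\in\mathbb N$, given by
$$\omega_nL+\arctan\omega_n=(n-\tfrac12)\pi,\qquad g_n^2=\frac{2\pi K}{\omega_n(1+L+L\omega_n^2)} .$$
For $\omega_n\ll1$ these are the usual values $\omega_n\approx(n-\frac12)\pi/L$ and $g_n^2\approx2K/(n-\frac12)$. The deviation at high frequencies is an ultraviolet cut-off, namely a mass attached to the field at the origin as in [24]. It fixes our unit of length. On the boson Fock space let
$$H_0:=\sum_n\omega_na_n^*a_n,\qquad\phi:=\sum_ng_n(a_n+a_n^*),\qquad H:=H_0-U(\phi),$$
$$U(\phi):=\sum_{m\ge1}\lambda_m\cos m\phi,\qquad\lambda_1>0,\quad\lambda_m\ge0,\quad\sum_m\lambda_m<\infty .$$
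The usual model is $U=\lambda\cos\phi$, and the higher harmonics allow for the reflection of several fermions at once. With the normalized ground states $\Omega_0$ of $H_0$ and $\Omega$ of $H$, put $\mathcal D_L:=|(\Omega_0,\Omega)|^2$. Our main result (Theorem 5.4) is that, for every such $U$,
$$\lim_{L\to\infty}L^{1/8}\mathcal D_L\in(0,\infty)\ \text{ if }K<1,\qquad\lim_{L\to\infty}\mathcal D_L\in(0,1]\ \text{ if }K>1.\tag{1.1}$$
There is no smallness assumption on $U$ or on $K-1$.

The sign condition on the $\lambda_m$ says that the impurity and the walls favour the same value of $\phi$. We do not treat other relative phases, the marginal case $K=1$, or the derivation of $H$ from a microscopic Hamiltonian. Forward scattering is omitted, since it couples linearly to the remaining modes and only multiplies $\mathcal D_L$ by the overlap of two coherent states.

The proof starts from a formula for the $L$-derivative of $\ln\mathcal D_L$ in terms of a single variance (Section 2). If the impurity pins the field perfectly on a half-line of imaginary time, this formula gives $-1/(8L)$. The difficulty is that the pinning of a half-line must be established up to its end, with a power-law error. Section 3 treats a time circle by comparison with a solvable Coulomb gas. Section 4 passes from circles to intervals by means of an entropy bound. Section 5 applies the resulting pinning estimate to $H$ if $K<1$ and to a dual model if $K>1$.

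For free fermions on an interval, Küttler, Otte, and Spitzer [18] bounded the overlap from both sides by two different powers. Upper bounds in all dimensions are due to Gebert, Küttler, Müller, and Otte [10, 11], and Gebert [9] obtained the exact exponent for a point interaction.

That a repulsive Luttinger liquid is cut by any impurity, while an attractive one heals, is the scenario of Schmid [24] and of Kane and Fisher [14]; see [21] for a recent study. On this basis the exponent $1/8$ (or $1/16$ for the unsquared overlap) was predicted by Gogolin [13], Prokof'ev [22], Kane, Matveev, and Glazman [15], and Affleck and Ludwig [1]. Furusaki [7] confirmed it at the refermionizable point $K=1/2$. Numerical evidence is given in [16, 20]. For the related discrete Gaussian chain, the delocalized phase was analysed in [17, 8] and the localized phase at low temperature in [6]. These works do not concern the overlap, and we know of no earlier proof of (1.1).

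Several tools are borrowed. Lemma 2.1 is Ginibre's method [12] as used for Coulomb systems by Fröhlich and Park [5], and its part (b) is a version of an inequality of Regev and Stephens-Davidowitz [23]. The Jack expansion of the partition functions in Section 3.1 is due to Fendley, Lesage, and Saleur [3]. The reflection argument in Section 4.2 is in the spirit of [4].

## 2. Representation of the Overlap

We write $X\lesssim Y$ if $X\le cY$ with a constant that depends only on $K$, $U$, and the fixed parameters of the statement at hand, never on a length. The letter $\kappa$ denotes a positive exponent of the same kind, which may decrease from line to line. We put $\hat f(\omega)=\int f(t)e^{i\omega t}dt$ and $\phi(f)=\int f\phi$.

### 2.1. Path integral

Let $\phi(t)$ be the centred stationary Gaussian process with covariance $C_L(t)=\sum_ng_n^2e^{-\omega_n|t|}$. A partial fraction expansion shows
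$$\hat C_L=\frac1{A_L},\qquad A_L(\omega):=\frac{\omega\coth\omega L+\omega^2}{2\pi K}.\tag{2.1}$$
Thus $\hat C_L\le2\pi K\min\{L,|\omega|^{-1},\omega^{-2}\}$ and $C_L(0)\lesssim\ln L$. For a bounded interval $I$ we use two weights,
$$W_I=\exp\int_IU(\phi(t))\,dt\qquad\text{or}\qquad W_I=\prod_{j\in I\cap\mathbb Z}\vartheta_s(\phi(j)),\quad\vartheta_s(\theta):=\sum_{n\in\mathbb Z}e^{-sn^2/2+in\theta}>0 .$$
The second one, the Villain weight, is auxiliary. Let $Z_L(I):=\mathbb EW_I$ and $\langle\cdot\rangle_I:=\mathbb E[W_I\,\cdot\,]/Z_L(I)$.

By the Feynman–Kac formula, $Z_L([0,T])=(\Omega',e^{-TH}\Omega')$ with $\Omega'=\Omega_0$. The same holds for the Villain weight and integer $T$ if we put $e^{-H}:=\vartheta_s(\phi)^{1/2}e^{-H_0}\vartheta_s(\phi)^{1/2}$, $\Omega':=\vartheta_s(\phi)^{1/2}\Omega_0$, and $\mathcal D_L:=|(\Omega',\Omega)|^2$. This section covers both cases.

The operator $e^{-H}$ is trace class and positivity improving. Hence the ground-state energy $E_L$ is simple and $\mathcal D_L>0$. By the spectral theorem,
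$$\mathcal F_L(T):=\ln Z_L([0,T])+TE_L\quad\text{is convex in }T\text{ and decreases to }\ln\mathcal D_L.\tag{2.2}$$
With $I_+=[0,T)$ and $I_-=[-T,0)$ it follows that
$$\mathcal D_L=\lim_{T\to\infty}\frac{Z_L(I_+)Z_L(I_-)}{Z_L(I_+\cup I_-)}.\tag{2.3}$$
For the Villain weight the left side carries an extra factor $e^{E_L}$, and $|E_L|\lesssim1$.

### 2.2. Correlation inequalities

Here $\phi$ is any centred Gaussian vector or piecewise continuous process. We may add to it an independent constant that is uniform in $[0,2\pi)$. This *free zero mode* is the limit of a Gaussian constant of infinite variance, and in its presence all functionals must be invariant under $\phi\mapsto\phi+2\pi$.

A weight is a real, even functional with positive mean. We write $W\succeq W'$ if $W(\varphi_1-\varphi_2)W'(\varphi_1+\varphi_2)$ is a positive semidefinite kernel. This relation is preserved under products. It holds for $W'=1$ if $W$ is a positive definite function.

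We have $e^U\succeq e^U$ because $\cos(x-y)+\cos(x+y)=2\cos x\cos y$. Moreover, for every $u\in\mathbb R$,
$$\vartheta_s(x-y)\vartheta_s(x+y-u)=\sum_{\epsilon=0,1}\vartheta^\epsilon(x-\tfrac u2)\,\vartheta^\epsilon(y-\tfrac u2),\qquad\vartheta^\epsilon(x):=\sum_{n\in2\mathbb Z+\epsilon}e^{-sn^2/4+inx}\in\mathbb R.\tag{2.4}$$
Therefore $W_I\succeq W_J$ whenever $J\subset I$.

**Lemma 2.1.** *Let $\chi(f):=\langle\cos\phi(f)\rangle_W$ and $Z(g):=\mathbb EW(\phi+g)$.*

(a) *If $W\succeq W'$, then $\chi_W\ge\chi_{W'}$. In particular, $\langle\phi(f)^2\rangle_W\le\langle\phi(f)^2\rangle_{W'}$.*

(b) *If $W\succeq W$, then $\chi(f)^2\chi(g)^2\le\chi(f+g)\chi(f-g)$ and $Z(g)^2Z(h)^2\le Z(0)^2Z(g+h)Z(g-h)$.*

(c) *If $W\succeq W$ and the covariance is increased, then $\chi(f)$ decreases and $Z(g)/Z(0)$ increases.*

(d) *If $W\succeq1$, then $\langle e^X\rangle_W\le e^{\mathbb EX^2/2}$ for every centred $X$ that is jointly Gaussian with $\phi$.*

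*Proof.* Write two independent copies of $\phi$ as $\varphi_1\mp\varphi_2$. Then $\varphi_1,\varphi_2$ are independent and identically distributed.

(a) The difference $\chi_W-\chi_{W'}$ is a positive multiple of
$$\mathbb E\big[W(\varphi_1-\varphi_2)W'(\varphi_1+\varphi_2)\sin\varphi_1(f)\sin\varphi_2(f)\big]\ge0 .$$
For the variances, let $f\to0$.

(b) In the semidefinite form defined by the kernel, $\chi(f)\chi(g)$ is the normalized product of $e^{i\varphi(f+g)}$ and $e^{i\varphi(f-g)}$. The squared norms of these functions are $\chi(f\pm g)$. Likewise, $Z(g)Z(h)$ is the product of the law of $\varphi_1$ shifted by $(h+g)/2$ and the same law shifted by $(h-g)/2$. These have squared norms $Z(0)Z(h\pm g)$. Apply the Cauchy–Schwarz inequality.

(c) In finite dimensions, lowering the covariance multiplies $W$ by $e^{-(\phi,A\phi)/2}\succeq1$ with $A\ge0$, so (a) applies. The general case follows with Riemann sums. Next, (b) gives $Z(g+h)+Z(g-h)\ge2Z(g)Z(h)/Z(0)$. Average this over a Gaussian $h$ that carries the additional covariance.

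(d) $W$ is a positive mixture of the functions $e^{i\phi(f)}$, and $|\mathbb Ee^{X+i\phi(f)}|=e^{\mathbb EX^2/2}\,\mathbb Ee^{i\phi(f)}$. ∎

We refer to (d) and the resulting moment bounds as Gaussian domination.

**Lemma 2.2.** *Let $w(\theta)=\sum_nw_ne^{in\theta}$ with summable $w_n=w_{-n}>0$. Assume $w_n^2w_1^2\le w_0^2w_{n+1}w_{n-1}$ for all $n$. Then $w\succeq\vartheta_s$ if $e^{-s/2}\le w_1/(3w_0)$.*

*Proof.* In the Fourier basis the kernel has the entry $w_ne^{-sj^2/2}$ at the position $(n+j,n-j)$. Summing the hypothesis gives $w_n\le(w_0/w_1)^{j^2}(w_{n+j}w_{n-j})^{1/2}$. After normalizing the diagonal to one, the off-diagonal entries in each row sum to at most $2\sum_{j\ge1}3^{-j^2}<1$. ∎

### 2.3. Dependence on the length

Define $k$ and $q$ by
$$\hat k(\omega):=\frac{\omega}{\sqrt{2\pi K}\,\sinh\omega L},\qquad\hat q:=\hat C_L\hat k,$$
so that $\partial_L\hat C_L=\hat q^2$. With $k_x:=k(\cdot-x)$ and $q_x:=q(\cdot-x)$ put
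$$v_I(x):=\langle\phi(k_x)^2\rangle_I,\qquad v_0:=\mathbb E\phi(k)^2 .$$
Gaussian interpolation gives $\partial_L\mathbb EW_I=\frac12\int\partial_\epsilon^2\,\mathbb EW_I(\phi+\epsilon q_x)|_{\epsilon=0}\,dx$. By the Cameron–Martin formula this is
$$\partial_L\ln Z_L(I)=\frac12\int_{\mathbb R}\big(v_I(x)-v_0\big)\,dx.\tag{2.5}$$
Hence the logarithm of the quotient in (2.3) has the $L$-derivative
$$\frac12\int_{\mathbb R}\big(v_{I_+}+v_{I_-}-v_{I_+\cup I_-}-v_0\big)\,dx.\tag{2.6}$$

Lemma A.1 provides a function $a$ supported in $[0,\infty)$ with $|\hat a|^2=\hat C_L$. With a Brownian motion $\mathcal B$ and $b:=a*k$, we may thus write
$$\phi(t)=\int a(y-t)\,d\mathcal B(y),\qquad\phi(k_x)=\int b(y-x)\,d\mathcal B(y).\tag{2.7}$$
The contribution of $y<0$ to $\phi(k_x)$ is independent of $\phi|_{[0,\infty)}$. Its variance is $v_D(x):=\int_{-\infty}^{-x}b^2$. By Lemma A.1, $|v_D(x)-v_0\mathbb 1_{x<0}|\lesssim L^{-2}e^{-|x|/L}$ and
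$$\int_{\mathbb R}\big(v_D(x)-v_0\mathbb 1_{x<0}\big)\,dx=-\int y\,b(y)^2\,dy=-\frac1{8L}+O\Big(\frac{\ln L}{L^2}\Big).\tag{2.8}$$

**Lemma 2.3.** *Let $K>0$.*

(a) *$v_I(x)$ decreases as $I$ grows. If $I\subset[0,\infty)$, then $v_D\le v_I\le v_0$.*

(b) *$E_{L'}-E_L\le\frac12\int_L^{L'}v_0\,dL''$ for $L'\ge L$.*

(c) *$-\ln\mathcal D_L\lesssim\ln L$.*

*Proof.* Part (a) follows from Lemma 2.1(a) and the independence just noted. For $I=[0,T]$, part (a) and reflection give $\int(v_0-v_I)\le Tv_0+O(1/L)$. Insert this into (2.5), divide by $T$, and let $T\to\infty$ to obtain (b).

For $x<0$, the integrand in (2.6) is at least $v_{I_+}-v_0\ge v_D-v_0$. The region $x>0$ is symmetric. So (2.6) is at least $-O(1/L)$, uniformly in $T$, which proves (c). ∎

## 3. One-dimensional Coulomb Gases

### 3.1. A solvable gas

Let $0<\beta<1$, $0<t<1$, and $\zeta>0$. Place $n+Q$ positive charges $u_i$ and $n$ negative charges $u_j'$ on the unit circle, which carries its normalized measure. With the Vandermonde determinant $\Delta$, put
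$$\Xi_Q:=\sum_{n\ge0}\frac{\zeta^{2n+Q}\,t^{\beta n(n+Q)}}{(n+Q)!\,n!}\int|\Delta(u)\Delta(u')|^{2\beta}\,|\Pi|^2,\qquad\Pi:=\prod_{i,j}(1-tu_i\bar u_j')^{-\beta}.$$
Let $\rho:=\sum_i\bar u_i-\sum_j\bar u_j'$, and let $\langle\cdot\rangle$ be the expectation belonging to $\Xi_0$.

We need the following facts about the monic Jack polynomials $P_m$ with parameter $1/\beta$ [19, Ch. VI.10]. They are indexed by partitions $m$ with at most $n$ parts, are triangular in the monomial basis, and are orthogonal for the norm $\|P\|_n^2:=\frac1{n!}\int|P|^2|\Delta|^{2\beta}$. There are $c_m>0$ such that $\Pi=\sum_mt^{|m|}c_mP_m(u)\overline{P_m(u')}$. With $y_i:=m_i+\beta(n-i)$,
$$\|P_m\|_n^2=\prod_{i<j}\frac{\Gamma(y_i-y_j+\beta)\,\Gamma(y_i-y_j+1-\beta)}{\Gamma(y_i-y_j)\,\Gamma(y_i-y_j+1)},\tag{3.1}$$
$$c_m\|P_m\|_n^2=\prod_{i=1}^nr(y_i),\qquad r(y):=\frac{\Gamma(y+\beta)}{\Gamma(\beta)\Gamma(y+1)}.\tag{3.2}$$

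**Proposition 3.1.** *If $\zeta\gtrsim N^{1-\beta}$ and $|\ln t|\lesssim1/N$, then, with $\kappa=(1-\beta)/(2-\beta)$,*
$$\langle|\rho|^2\rangle\ge\beta^{-1}-O(N^{-\kappa}),\qquad\Xi_2/\Xi_0\ge1-O(N^{-\kappa}).$$

*Proof.* (a) Put $p(y):=\zeta t^{y+\beta/2}r(y)$. By the beta integral, $p$ is decreasing and log-convex. Orthogonality and (3.2) give
$$\Xi_0=\sum\prod_ip(y_i)^2,\qquad\Xi_2\ge p(0)p(\beta)\sum\prod_ip(y_i)\,p(y_i+2\beta).\tag{3.3}$$
The sums run over finite sets of points whose lowest point lies in $\mathbb N_0$ and whose gaps lie in $\beta+\mathbb N_0$.

Let $Y(y)$ be the first sum with all points shifted by $y$. Then $Y$ is decreasing, and
$$Y(y)=Y(y+1)+p(y)^2Y(y+\beta)\le\big(1+p(y)^2\big)Y(y+\beta).$$
Call a set packed if its $J$ lowest points are $0,\beta,\dots,(J-1)\beta$. The probability of this event is
$$\pi_J=\frac{Y(J\beta)}{Y(0)}\prod_{l<J}p(l\beta)^2\ge1-J\,p(J\beta)^{-2}.$$
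For $J\lesssim N$ we have $p(J\beta)\gtrsim(N/J)^{1-\beta}$. With $J=\lceil N^\kappa\rceil$, both $\pi_J$ and $\pi_{J+1}$ are therefore $1-O(1/J)$.

(b) Let $e_l$ be the elementary symmetric polynomials. Then $|\rho\Pi|=|\Psi|$, where
$$\Psi:=\Big(e_{n-1}(u)-e_n(u)\sum_j\bar u_j'\Big)\Pi .$$
For $m_n=0$ let $m^+:=m+(1,\dots,1,0)$. By triangularity, $P_{m^+}$ has the coefficient one in $e_{n-1}P_m$. It is orthogonal to every $e_nP_{m'}=P_{m'+(1,\dots,1)}$. Hence $P_{m^+}(u)\overline{P_m(u')}$ has the coefficient $t^{|m|}c_m$ in $\Psi$.

By Bessel's inequality, $\langle|\rho|^2\rangle$ is at least the mean, in the ensemble (3.3), of
$$\mathbb 1_{y_n=0}\frac{\|P_{m^+}\|_n^2}{\|P_m\|_n^2}=\mathbb 1_{y_n=0}\prod_{i<n}\frac{(y_i+\beta)(y_i+1-\beta)}{y_i(y_i+1)} .$$
Here we used (3.1). Every factor is at least one, since $\beta<1$. On a packed set, the factors with $y_i=\beta,\dots,(J-1)\beta$ telescope to $J/(1+(J-1)\beta)=\beta^{-1}-O(1/J)$.

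(c) In the bound (3.3) for $\Xi_2$, keep only the packed sets. For their remaining points use $p(y)p(y+2\beta)\ge p(y+\beta)^2$. This gives
$$\frac{\Xi_2}{\Xi_0}\ge\frac{p((J+1)\beta)}{p(J\beta)}\,\pi_{J+1}\ge t\,\frac{J\beta+\beta}{J\beta+1}\,\pi_{J+1}=1-O(1/J).\qquad∎$$

### 3.2. Villain chain on a circle

For a sequence $\theta$ on $\mathbb Z/N\mathbb Z$ put $\theta^{(m)}:=\frac1N\sum_j\theta_je^{2\pi imj/N}$. For a function on $\mathbb R/N\mathbb Z$ we use the corresponding integral. The spectral density at $\omega=2\pi m/N$ is $N\,\mathbb E|\theta^{(m)}|^2$.

**Proposition 3.2.** *Let $K<1$ and $B,s>0$. Let $\theta$ be centred, stationary, and Gaussian, with spectral density at most $2\pi K/|\omega|+B$ for $0<|\omega|\le\pi$. For the weight $\prod_j\vartheta_s(\theta_j)$,*
$$\big\langle|\theta^{(1)}|^2+\sin^2\theta^{(0)}\big\rangle\lesssim N^{-\kappa},$$
*where $\kappa>0$ depends only on $K$.*

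*Proof.* Fix $\beta\in(K,1)$, $s':=s+B+50$, and $\alpha\ge1$ with $(\beta-K)\ln(1+\alpha^2)\ge s'+1$. On $\mathbb R/N\mathbb Z$ put
$$d(x):=\frac N\pi\Big|\sin\frac{\pi x}N\Big|,\qquad V_\alpha(x):=-\ln\big(d(x)^2+\alpha^2\big).$$
If $t_\alpha^{-1/2}-t_\alpha^{1/2}=2\pi\alpha/N$, then
$$d(x)^2+\alpha^2=(N/2\pi)^2\,t_\alpha^{-1}\,|1-t_\alpha e^{2\pi ix/N}|^2.\tag{3.4}$$
So $\hat V_\alpha(\omega)=2\pi t_\alpha^{|m|}/|\omega|\ge2\pi e^{-\alpha|\omega|}/|\omega|$ for $m\neq0$, and the mean value of $V_\alpha$ is $\ln t_\alpha-2\ln(N/2\pi)$.

Let $\psi$ be the smooth Gaussian field with a free zero mode whose other modes have the covariance $C':=KV_1+(\beta-K)V_\alpha$. Put
$$W(\psi):=e^{-\|\psi'\|^2/2}\prod_j\vartheta_{s'}(\psi(j)).$$

(a) *Reduction to $W$.* The first factor of $W$ changes the spectral density of $\psi$ into
$$(1/\hat C'+\omega^2)^{-1}\ge\hat C'-\omega^2\hat C'^2\ge2\pi K/|\omega|-50 .$$
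Sampling at the integers only increases this. By Lemma 2.1(c) we may therefore replace $\theta_j$ by $\psi(j)+\eta_j$, with independent Gaussians $\eta_j$ of variance $B+50$. Integrating out $\eta$ turns $\vartheta_s$ into $\vartheta_{s'}$.

By Gaussian domination, $\eta^{(0)}$ and $\eta^{(1)}$ have second moments $O(1/N)$. So do the errors made in replacing sums by integrals, as their test functions have primitives of size $O(1/N)$. It thus suffices to bound $\langle|\psi^{(1)}|^2+\sin^2\psi^{(0)}\rangle_W$.

(b) *A repulsive gas.* For $x\in[j,j+1)$ let $\xi(x):=\xi_j+\mathcal B(x)-\mathcal B(j)$, with independent Gaussians $\xi_j$ of variance $s'$. The covariance $\Sigma(x,y)$ of $\xi$ lies in $[0,s'+1]$ and vanishes between different blocks.

For charges $\sigma,\sigma'=\pm1$ at $x,y$, define a pair potential by
$$\Phi:=\begin{cases}\beta V_0-C'-\Sigma=K(V_0-V_1)+(\beta-K)(V_0-V_\alpha)-\Sigma,&\sigma=\sigma',\\ -\beta V_\alpha+C'+\Sigma=K(V_1-V_\alpha)+\Sigma,&\sigma\ne\sigma'.\end{cases}$$
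By the choice of $\alpha$ we have $\Phi\ge0$. Moreover, $\int\Phi\,dy\lesssim1$ uniformly in $x$ and $N$. With $z(x):=z_0e^{(C'(0)+\Sigma(x,x))/2}$ and a real function $h$, put
$$F(h):=\sum_{n\ge0}\frac1{n!}\sum_{\sigma_1,\dots,\sigma_n}\int\prod_lz(x_l)e^{i\sigma_lh(x_l)}\prod_{l<l'}e^{-\Phi}\,dx .$$
A gas with a non-negative pair potential and complex activities has a non-zero partition function if $\sup|z|\cdot\sup_{x,\sigma}\sum_{\sigma'}\int(1-e^{-\Phi})\,dy\le1/e$ [25, Thm. 1]. We fix $z_0>0$, independently of $N$, so that this holds. By charge conjugation $F(h)$ is real. By continuity in $z_0$, it follows that $F(h)>0$ for all $h$.

(c) *Comparison.* Let $G(\psi):=\mathbb E_\xi F(\psi+\xi)$. We claim that $W\succeq G$. We can write $F(\psi+\xi)=\tilde F\big((\psi(j)+\xi_j)_j,\psi+\mathcal B\big)$. Here $\tilde F>0$ is $2\pi$-periodic in each of its first $N$ arguments and depends on the last one only through its increments. By the Cameron–Martin formula,
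$$G(\psi)=\int_{[0,2\pi]^N}\mathbb E_{\mathcal B}\Big[\tilde F(y,\mathcal B)\,e^{\int\psi'd\mathcal B-\|\psi'\|^2/2}\Big]\prod_j\vartheta_{s'}(\psi(j)-y_j)\,\frac{dy}{(2\pi)^N}.$$
With $e(\varphi):=\exp(\int\varphi'd\mathcal B-\|\varphi'\|^2)$, the kernel $W(\varphi_1-\varphi_2)G(\varphi_1+\varphi_2)$ is therefore a positive mixture of the kernels
$$e(\varphi_1)e(\varphi_2)\prod_j\vartheta_{s'}\big(\varphi_1(j)-\varphi_2(j)\big)\,\vartheta_{s'}\big(\varphi_1(j)+\varphi_2(j)-y_j\big).$$
These are positive semidefinite by (2.4). By Lemma 2.1(a), we may replace $W$ by $G$.

(d) *Evaluation.* Integrating over $\xi$ and $\psi$ adds $\sigma\sigma'(\Sigma+C')$ to the pair potential, turns $z(x)$ into $z_0$, and fixes the total charge. The resulting pair potential is $\beta V_0$ for equal and $-\beta V_\alpha$ for opposite charges. By (3.4) this is the gas of Section 3.1 with $t=t_\alpha$ and $\zeta=z_0N(N/2\pi)^{-\beta}$, up to a factor $(N/2\pi)^{\beta Q^2}$.

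For $Q\ne0$, that factor is cancelled up to $1+O(1/N)$ by the mean value of $C'$, which is absent from the covariance of $\psi-\psi^{(0)}$. With $c:=\mathbb E|\psi^{(1)}|^2=\beta+O(1/N)$, we obtain
$$\langle\cos2\psi^{(0)}\rangle_G=\big(1+O(1/N)\big)\frac{\Xi_2}{\Xi_0},\qquad\langle|\psi^{(1)}|^2\rangle_G=c-c^2\langle|\rho|^2\rangle .$$
Proposition 3.1 finishes the proof. ∎

## 4. Pinning Estimate

In this section $K<1$, the weight is the Villain weight, and $\ell\in\{2,4,8,\dots\}$.

### 4.1. Entropy

We have $\operatorname{tr}e^{-NH}=Z^{\rm per}\operatorname{tr}e^{-NH_0}$, where $Z^{\rm per}$ is the mean of $\prod_{j=0}^{N-1}\vartheta_s(\phi(j))$ for the $N$-periodic process with spectral density $\hat C_L$. The sequence $\theta_j=\phi(j)$ has the density
$$\sum_m\hat C_L(\omega+2\pi m)\le2\pi K/|\omega|+2\pi,\qquad|\omega|\le\pi,\tag{4.1}$$
so Proposition 3.2 applies.

By the spectral theorem for $H$, the function $\langle\theta_0\theta_j\rangle_{\rm per}$, $0\le j\le N$, is a positive combination of the functions $r^j+r^{N-j}$ with $0<r\le1$. For $\omega\neq0$ their Fourier coefficients are $(1-r^N)(1-r^2)/(1-2r\cos\omega+r^2)$, which decrease in $|\omega|$. Hence the first mode has the largest variance among the non-zero modes, and
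$$\langle\theta(f)^2\rangle_{\rm per}\lesssim N^{1-\kappa}\|f\|^2\ \text{ if }\sum_jf_j=0,\qquad\langle\sin^2\theta^{(0)}\rangle_{\rm per}\lesssim N^{-\kappa}.\tag{4.2}$$

**Lemma 4.1.** *Let $\Theta_L(N):=\operatorname{tr}e^{-N(H-E_L)}$. There is a constant $c_0$ such that, for every integer $M\ge4$,*
$$\Theta_\ell(M\ell)\le c_M\,\ell^{\,c_0/M}.$$

*Proof.* Let $N=2M\ell$ and $\ell\le L\le2\ell$. The implied constants in this proof do not depend on $M$. Formula (2.5) holds on the circle as well. Together with Lemma 2.3(b) it gives, in the integrated sense,
$$\partial_L\ln\Theta_L(N)\le\partial_L\ln\operatorname{tr}e^{-NH_0}+\frac N2\,|v_0-v_0^{\rm per}|+\frac N2\sup_x\langle\phi(k_x)^2\rangle_{\rm per}.$$
Since $|\partial_L\omega_n|\le\omega_n/L$ and $\omega_n\ge(2n-1)/L$, the first term is $O(1/(ML))$. So is the second, because
$$v_0^{\rm per}-v_0=\sum_{m\ne0}\int b(y)b(y+mN)\,dy$$
and $b$ decays as in Lemma A.1.

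For the third term, move the mass of the periodized $k_x$ in each block $[j,j+1)$ to the point $j$. The error has a second moment $O(L^{-3})$ by Gaussian domination. Then split off the zero mode and use (4.2):
$$\langle\phi(k_x)^2\rangle_{\rm per}\lesssim L^{-2}\langle(\theta^{(0)})^2\rangle_{\rm per}+ML^{-2-\kappa}.$$
Finally, $y^2\lesssim\sin^2y+y^4$ and $\mathbb E(\theta^{(0)})^2\lesssim1/M$. Hence $\langle(\theta^{(0)})^2\rangle_{\rm per}\lesssim L^{-\kappa}+M^{-2}$.

Altogether, $\partial_L\ln\Theta_L(N)\le O\big(1/(ML)+M^2L^{-1-\kappa}\big)$. Since $\Theta_\ell$ decreases in $N$, we get
$$\ln\Theta_{2\ell}(2M\ell)\le\ln\Theta_\ell(M\ell)+O\big(1/M+M^2\ell^{-\kappa}\big).$$
Sum over the dyadic scales. ∎

### 4.2. Intervals

For a sequence $\theta$ on $\mathbb Z$, let $X_0$ and $X_1$ be its averages over $[0,\ell)$ and $[\ell,2\ell)$.

**Proposition 4.2.** *Let $K<1$ and $B,s>0$. There are $M_0$ and $\kappa>0$ with the following property. Let $\theta$ be a centred Gaussian sequence that is either stationary or has stationary increments and a free zero mode. Assume that its spectral density is at most*
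$$\frac{2\pi K}{|\omega|}+B+R(\omega),\qquad\text{where }R\ge0\text{ and }\int_{-\pi}^\pi\omega^2R(\omega)\,d\omega\le B\ell^{-2}.$$
*Then, for the weight $\prod_{j\in I\cap\mathbb Z}\vartheta_s(\theta_j)$ with a bounded $I\supset[-M_0\ell,M_0\ell]$,*
$$\big\langle(X_1-X_0)^2+\sin^2X_0\big\rangle\lesssim\ell^{-\kappa}.$$

*Proof.* Put $F:=\sin^2X_0+\min\{1,(X_1-X_0)^2\}$, so that $0\le F\le2$. In (a) and (b) we use the Villain parameter $s':=s+B+2\pi$.

(a) We first take $\theta_j=\phi(j)$ with the covariance $C_\ell$. Let $M\ge4$, $\tau:=M\ell/2$, and $I_0:=[-M\tau,(M+1)\tau]$. Let $\mathcal T$ be the operator obtained by inserting $F$ into the Feynman–Kac formula for $e^{-\tau(H-E_\ell)}$.

The trace of $\mathcal T^*\mathcal T$ is a path integral on the circle of length $2\tau$ that contains $F$ and its mirror image. By (4.2) and Lemma 4.1,
$$\|\mathcal T\|^2\le\operatorname{tr}\mathcal T^*\mathcal T\le2\,\Theta_\ell(M\ell)\,\langle F\rangle_{\rm per}\le c_M'\,\ell^{\,c_0/M-\kappa}.$$
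The same vector $e^{-M\tau H}\Omega'$ stands on both sides of $\mathcal T$ in $\langle F\rangle_{I_0}$. Therefore
$$\langle F\rangle_{I_0}\le\|\mathcal T\|\exp\big[\mathcal F_\ell(2M\tau)-\mathcal F_\ell(2M\tau+\tau)\big].$$
By the convexity in (2.2), the exponent is at most $(\mathcal F_\ell(0)-\ln\mathcal D_\ell)/(2M)$. This is $O(M^{-1}\ln\ell)$ by Lemma 2.3(c). Since $\kappa$ does not depend on $M$, we can fix $M$ so large that $\langle F\rangle_{I_0}\lesssim\ell^{-\kappa/4}$. Put $M_0:=M(M+1)/2$.

(b) Now add to $\phi$ an independent smooth process $\gamma$. We assume that $\gamma(0)$ is uniform in $[0,2\pi)$ and that $\gamma'$ is stationary and Gaussian with $\mathbb E\gamma'(0)^2\lesssim\ell^{-2}$.

Multiply $\gamma$ by a smooth cut-off that equals one on $I_0$ and falls to zero within a distance $\ell$. Call the result $h$. Since $A_\ell\lesssim\ell^{-1}+\ell\omega^2$,
$$\|h\|_A^2:=(h,A_\ell h)\lesssim1+\ell\int_{|x|\le(M_0+1)\ell}\gamma'(x)^2\,dx .$$
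The integral term is a non-negative Gaussian quadratic form with bounded mean. Hence $\mathbb Ee^{\epsilon\|h\|_A^2}\lesssim1$ for some fixed $\epsilon>0$.

For fixed $h$, the Cameron–Martin formula gives
$$\mathbb E(FW_{I_0})(\phi+h)=Z_\ell(I_0)\,\langle Fe^{\phi(A_\ell h)}\rangle_{I_0}\,e^{-\|h\|_A^2/2}.$$
By Hölder's inequality with the exponent $1+2\epsilon$ and Gaussian domination, this is at most a constant times $Z_\ell(I_0)\,\ell^{-\kappa}e^{\epsilon\|h\|_A^2}$. With $F$ replaced by one, it is at least $Z_\ell(I_0)e^{-\|h\|_A^2/2}$ by Jensen's inequality. Averaging over $\gamma$ shows $\langle F\rangle\lesssim\ell^{-\kappa}$ for the field $\phi+\gamma$.

Since $\mathbb E(X_1-X_0)^2\lesssim1$, Gaussian domination also yields
$$\langle(X_1-X_0)^2\rangle\le\langle F\rangle+\langle F\rangle^{1/2}\langle(X_1-X_0)^4\rangle^{1/2}\lesssim\ell^{-\kappa}.$$

(c) From (2.1) we get
$$\frac{2\pi K}{|\omega|}\le\hat C_\ell(\omega)+2\pi+\frac{4\pi}{|\omega|}e^{-2\ell|\omega|}.$$
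So the covariance of a general $\theta$ is at most that of $\phi(j)+\gamma(j)+\eta_j$. Here $\gamma$ is as in (b), with the density $R+4\pi|\omega|^{-1}e^{-2\ell|\omega|}$ on $[-\pi,\pi]$, and the $\eta_j$ are independent with variance $B+2\pi$.

By Lemma 2.1(a) and (c), we may pass to this field and shrink $I$ to $I_0$. The block averages of $\eta$ have second moments $O(1/\ell)$. Integrating out $\eta$ turns $\vartheta_s$ into $\vartheta_{s'}$, and (b) applies. ∎

## 5. Asymptotics

We return to the weight $W_I=\exp\int_IU(\phi)$ and write $\|X\|_I:=\langle X^2\rangle_I^{1/2}$. In the estimates below $L$ may be assumed large.

### 5.1. Repulsive interaction

**Proposition 5.1.** *Let $K<1$ and $I=[0,T]$ with $\frac18L\ln^2L\le T\le L\ln^2L$. Then, for all $f\in L^2(I)$,*
$$\langle\phi(f)^2\rangle_I\lesssim L^{1-\kappa}\|f\|^2 .$$

*Proof.* (a) Fix $\delta>0$ with $(1+\delta)K<1$. For a finite measure $f$ we have $\phi(f)=\sum_j\phi(j)f([j,j+1))+\phi'(P)$, where $P(x):=f((x,j+1))$ on $[j,j+1)$. Since $\omega^2\hat C_L\le2\pi K$, the covariance of $\phi$ is at most that of
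$$\theta_{\lfloor x\rfloor}+\sqrt D\,\big(\mathcal B(x)-\mathcal B(\lfloor x\rfloor)\big),\qquad D:=2\pi K(1+\delta^{-1}).$$
Here $\theta$ is independent of $\mathcal B$, and its spectral density is $1+\delta$ times the left side of (4.1). Integrating out $\mathcal B$ on a block produces the weight
$$w(\theta):=\mathbb E\exp\int_0^1U\big(\theta+\sqrt D\,\mathcal B(x)\big)\,dx .$$
All its Fourier coefficients are positive because $\lambda_1>0$. Moreover, $w_n/w_0=\chi(n\delta_0)$ for the field $\sqrt D\,\mathcal B$ on $[0,1]$ with a free zero mode. By Lemmas 2.1(b) and 2.2, $w\succeq\vartheta_s$ for some $s$ that depends only on $K$ and $U$.

Let $Y_i$ be the average of $\phi$ over $[i\ell,(i+1)\ell)$. The Brownian part contributes $O(1/\ell)$ to its second moment. Thus Lemma 2.1 and Proposition 4.2 give
$$\|Y_{i+1}-Y_i\|_I+\|\sin Y_i\|_I\lesssim\ell^{-\kappa}$$
for all blocks at a distance at least $(M_0+1)\ell$ from the ends of $I$. We call these blocks interior.

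(b) Choose a dyadic $\ell$ of order $L^{1-\epsilon}$ with $\epsilon:=\min\{\kappa,1\}/4$. Let $\bar Y$ be the average of the interior $Y_i$. Then
$$\|Y_i-\bar Y\|_I+\|\sin\bar Y\|_I\lesssim(T/\ell)\,\ell^{-\kappa},$$
which is bounded by a negative power of $L$. Furthermore, $\mathbb E\bar Y^2\lesssim L/T\lesssim\ln^{-2}L$. By Gaussian domination, the event $|\bar Y|>\pi/2$ contributes less than any power of $L$ to $\|\bar Y\|_I$. Hence $\|Y_i\|_I\lesssim L^{-\kappa}$ for all interior blocks, with a smaller $\kappa$.

(c) Write $f=f_1+f_2+f_3$. Here $f_1$ is the part of $f$ outside the interior blocks, and $f_2$ consists of the averages of $f$ on these blocks. By Gaussian domination and (b),
$$\|\phi(f_1)\|_I^2\le C_L(0)\|f_1\|_1^2\lesssim\ell\ln L\,\|f\|^2,\qquad\|\phi(f_2)\|_I^2\lesssim TL^{-2\kappa}\|f\|^2 .$$
Finally, $f_3=P'$ with $\|P\|\le\ell\|f\|$. So $\|\phi(f_3)\|_I^2\lesssim\|P\|\,\|P'\|\lesssim\ell\|f\|^2$. ∎

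**Corollary 5.2.** *Under the same assumptions, $v_I(x)\le v_D(x)+O(L^{-2-\kappa})$ for $|x|\le T/2$.*

*Proof.* Let $\kappa\le1$ be as in Proposition 5.1 and put $l:=L^{1-\kappa/2}$. Let $h(y)$ be $b(y-x)$ times a smooth cut-off that rises from zero to one on $[0,l]$. Define $f$ by $\hat f:=\hat h/\hat a$.

By Lemma A.1(a), $f$ is supported in $[0,\infty)$, and $\phi(f)=\int h\,d\mathcal B$ in (2.7). We have $|\hat a|^{-2}\lesssim l^{-1}+l\omega^2$ on the real axis and on the line $\operatorname{Im}\omega=-1/(4L)$. Plancherel's theorem and Lemma A.1(b) therefore give
$$\|f\|^2+\|e^{(\cdot-x)/4L}f\|^2\lesssim l^{-1}L^{-2}.$$
Now decompose
$$\phi(k_x)=\int\big(b(y-x)-h(y)\big)\,d\mathcal B(y)+\phi(f\mathbb 1_I)+\phi(f\mathbb 1_{(T,\infty)}).$$
By Gaussian domination, the first term has a second moment at most $v_D(x)+O(lL^{-3})$, and that of the third is smaller than any power of $L$. By Proposition 5.1, that of the second is $O(L^{1-\kappa}l^{-1}L^{-2})$. Since $v_D\lesssim L^{-2}$, the triangle inequality gives the claim with the exponent $\kappa/4$. ∎

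### 5.2. Attractive interaction

**Proposition 5.3.** *Let $K>1$. Then $v_0-v_I(x)\lesssim L^{-2-\kappa}$, uniformly in $x$ and in the bounded interval $I$.*

*Proof.* For $g\in H^1(\mathbb R)$, let
$$S(g):=-\partial_\epsilon^2\frac{Z(\epsilon g)}{Z(0)}\Big|_{\epsilon=0}=(g,A_Lg)-\langle\phi(A_Lg)^2\rangle_I .$$
This is a quadratic form with $0\le S\le A_L$, and $v_0-v_I(x)=S(q_x)$.

Let $\ell\le L$ be dyadic, and let $\Lambda$ be the tent function of height one with nodes $0,\ell,2\ell$. We show in (a) and (b) that $S(\Lambda)\lesssim\ell^{-\kappa}$. The bound is uniform in $I$ and so applies to all translates of $\Lambda$.

(a) Fix $\delta>0$ with $K^*:=(1+\delta)/K<1$. Let $A^\circ$ be the form on sequences with the symbol $\frac{K^*}{2\pi}\omega\coth\omega L$, $|\omega|\le\pi$, and let $\phi^\circ:=\phi|_{\mathbb Z}$. Apply the Cauchy–Schwarz inequality to $\hat\phi(\omega)=\hat\phi^\circ(\omega)-\sum_{m\ne0}\hat\phi(\omega+2\pi m)$. This gives, with some $\alpha=\alpha(K,\delta)$,
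$$(\phi,A_L\phi)\le(\phi,A^+\phi):=(\phi^\circ,A^\circ\phi^\circ)+\alpha\|\phi'\|^2 .$$
By Lemma 2.1(c), $S$ increases if we replace $A_L$ by $A^+$.

By Lemma 2.1(a) and (c), it increases further under the following three changes, where $N$ is a large integer. We enlarge $I$ to $[-N,N]$. We condition on $\phi(j)=0$ for $|j|\ge N$. We restrict the remaining $\phi(j)$ to $2\pi\mathbb Z$, by means of the weights $e^{\lambda\cos\phi(j)}$ with $\lambda\to\infty$. Let $\langle\cdot\rangle_+$ be the resulting expectation.

We have $(\Lambda^\circ,A^\circ\Lambda^\circ)\lesssim1$. By Gaussian domination, $\alpha(\phi',\Lambda')$ has a second moment $O(1/\ell)$. Hence
$$S(\Lambda)\le(\Lambda^\circ,A^\circ\Lambda^\circ)-\big\langle(\phi^\circ,A^\circ\Lambda^\circ)^2\big\rangle_++O(\ell^{-1/2}).\tag{5.1}$$
Put $2\pi n_j:=\phi(j+1)-\phi(j)$. Integrating out the paths between the integers shows that $\phi^\circ$ has the weight $e^{-(\phi^\circ,A^\circ\phi^\circ)/2}\prod_{j=-N}^{N-1}w_{n_j}$, where
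$$w_n:=e^{-2\pi^2\alpha n^2}\;\mathbb E\exp\int_0^1U\big(2\pi nx+\alpha^{-1/2}\mathcal B_0(x)\big)\,dx$$
and $\mathcal B_0$ is a Brownian bridge. By the second inequality in Lemma 2.1(b), the $w_n$ satisfy the hypothesis of Lemma 2.2. So $w(\theta):=\sum_nw_ne^{in\theta}\succeq\vartheta_s$ for a fixed $s$.

(b) Let $\eta$ be the Gaussian sequence with covariance $A^\circ$. Define $\theta$, with a free zero mode, by $\theta_j-\theta_{j-1}=2\pi\eta_j$. Give it the weight $\prod_{j=-N}^{N-1}w(\theta_j)$.

Expand this weight in its Fourier series. The zero mode forces $\sum_jn_j=0$, and then $\sum_jn_j\theta_j=-\eta(\phi^\circ)$. For finitely supported $g$ it follows that
$$\langle e^{i\eta(g)}\rangle=e^{-(g,A^\circ g)/2}\big\langle e^{(\phi^\circ,A^\circ g)}\big\rangle_+ .$$
Thus the first two terms in (5.1) add up to $\langle\eta(\Lambda^\circ)^2\rangle=(2\pi)^{-2}\langle(X_1-X_0)^2\rangle$.

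Since $\omega\coth\omega L\le|\omega|+L^{-1}e^{-L|\omega|}$, the spectral density of $\theta$ is
$$2\pi K^*\,\frac{\omega\coth\omega L}{4\sin^2(\omega/2)}\le\frac{2\pi K^*}{|\omega|}+30+\frac{2\pi}{L\omega^2}e^{-L|\omega|}.$$
Lemma 2.1(a) and Proposition 4.2, with $K^*$ in place of $K$, now give $S(\Lambda)\lesssim\ell^{-\kappa}$.

(c) Let $g$ be the piecewise linear interpolation of $q_x$ with nodes $\ell\mathbb Z$. By Lemma A.1(b),
$$\sum_i|q_x(i\ell)|\lesssim\ell^{-1},\qquad\big(q_x-g,A_L(q_x-g)\big)\lesssim\ell^3\|q''\|^2\lesssim\ell^3L^{-5}.$$
The triangle inequality for $S^{1/2}$ yields $S(q_x)\lesssim\ell^{-2-\kappa}+\ell^3L^{-5}$. Choose $\ell$ of order $L^{1-\epsilon}$ with a small $\epsilon>0$. ∎

### 5.3. Overlap

**Theorem 5.4.** *Let $U=\sum_{m\ge1}\lambda_m\cos m\phi$ with summable $\lambda_m\ge0$ and $\lambda_1>0$.*

(i) *If $0<K<1$, there is a constant $c(K,U)\in(0,\infty)$ such that*
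$$\mathcal D_L=c(K,U)\,L^{-1/8}\,\big(1+o(1)\big),\qquad L\to\infty .$$

(ii) *If $K>1$, then $\mathcal D_L$ converges to a positive limit as $L\to\infty$.*

*Proof.* (a) Let $K<1$ and $T_L:=L\ln^2L$. Take $I=[0,T]$ as in Proposition 5.1. We use (2.5), Lemma 2.3(b), and the symmetry $x\mapsto T-x$. In the integrated sense, they give
$$\partial_L\mathcal F_L(T)\le\int_{-\infty}^{T/2}\big(v_I(x)-v_0\mathbb 1_{x<0}\big)\,dx\le-\frac1{8L}+O(L^{-1-\kappa}).$$
In the last step we used $v_I\le v_0$ for $x<-T/2$, Corollary 5.2 for $|x|\le T/2$, and (2.8).

Since $\mathcal F_{L'}$ decreases in $T$, we obtain for $L\le L'\le2L$
$$\mathcal F_{L'}(T_{L'})\le\mathcal F_{L'}(T_L)\le\mathcal F_L(T_L)-\tfrac18\ln(L'/L)+O(L^{-\kappa}).$$
The errors are summable over dyadic scales. By (2.2),
$$\ln\mathcal D_L\le\mathcal F_L(T_L)\le-\tfrac18\ln L+O(1).\tag{5.2}$$

(b) Still with $K<1$, consider (2.6) for $T\ge2T_L$. By symmetry it equals
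$$\int_0^\infty\big[(v_{I_-}-v_0)+(v_{I_+}-v_{I_+\cup I_-})\big]\,dx .$$
By Lemma 2.3(a), the first difference is at least $v_D(-x)-v_0$, and the second is non-negative.

For $0<x<T_L$, the set $I_+\cup I_-$ contains the interval of length $T_L$ centred at $x$. Corollary 5.2, applied at its midpoint, gives $v_{I_+\cup I_-}(x)\lesssim L^{-2-\kappa}$. For these $x$ the second difference is thus at least $v_D(x)-O(L^{-2-\kappa})$.

By (2.8), the expression (2.6) is at least $-1/(8L)-O(L^{-1-\kappa})$, uniformly in $T$. Integrate in $L$ and let $T\to\infty$. Then $u(L):=\ln(L^{1/8}\mathcal D_L)$ satisfies
$$u(L')\ge u(L)-O(L^{-\kappa})\qquad\text{for all }L'\ge L.\tag{5.3}$$
Hence $\liminf u\ge\limsup u$ and $\liminf u>-\infty$. By (5.2), $u$ is bounded above. This proves (i).

(c) Let $K>1$. As in (b), the expression (2.6) is at least $-\int_0^\infty(v_0-v_{I_-})\,dx$. By Proposition 5.3 and Lemma 2.3(a),
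$$v_0-v_{I_-}(x)\lesssim L^{-2}\min\{L^{-\kappa},e^{-x/L}\}.$$
So (5.3) holds for $u(L):=\ln\mathcal D_L$, with a smaller $\kappa$. Since $u\le0$, this proves (ii). ∎

## Appendix A. Estimates

With $\nu_n:=n\pi/L$ we have $1/L\le\omega_1<\nu_1<\omega_2<\nu_2<\cdots$. Put
$$\hat a(\omega):=\sqrt{2\pi KL}\,\prod_{n\ge1}\frac{1-i\omega/\nu_n}{1-i\omega/\omega_n},\qquad b:=a*k .$$

**Lemma A.1.** *Let $K>0$ and $L\ge2$.*

(a) *On $\mathbb R$ we have $|\hat a|^2=\hat C_L$. The functions $\hat a^{\pm1}$ are analytic for $\operatorname{Im}\omega>-1/L$. In the upper half-plane, $\hat a$ is bounded and $1/\hat a$ grows at most linearly. In particular, $a\in L^2(0,\infty)$. For real $\omega$ and $|y|\le1/(2L)$,*
$$e^{-1}\le|\hat a(\omega+iy)/\hat a(\omega)|\le e .$$

(b) *For $n=0,1,2$,*
$$L^2|k^{(n)}(y)|+L^{3/2}|b^{(n)}(y)|+L|q^{(n)}(y)|\lesssim L^{-n}e^{-|y|/2L}.$$

(c) *$\displaystyle\int y\,b(y)^2\,dy=\frac1{8L}+O(L^{-2}\ln L)$.*

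*Proof.* (a) The identity follows from the Hadamard products of $\omega^{-1}\sinh\omega L$ and $\cosh\omega L+\omega\sinh\omega L$. For $\operatorname{Im}\omega\ge0$, the quantity $|1-i\omega/\nu|$ decreases in $\nu$. Interlacing therefore gives
$$|1-i\omega/\omega_1|^{-1}\le|\hat a(\omega)/\hat a(0)|\le1 .$$
In the strip $|\operatorname{Im}\omega|\le1/(2L)$, it gives
$$|(\ln\hat a)'|\le\sum_n\Big|\frac1{\omega+i\nu_n}-\frac1{\omega+i\omega_n}\Big|\le\int_{1/L}^\infty\frac{d\nu}{(\nu-1/2L)^2}=2L .$$

(b) In the same strip, $|\hat k|\lesssim L^{-1}e^{-L|\omega|/2}$, $|\hat a|\lesssim L^{1/2}$, and $\hat C_L(\omega)=\hat a(\omega)\hat a(-\omega)$. Shift the contour in the Fourier integrals.

(c) By Plancherel's theorem, the integral equals $\frac1{2\pi}\int|\hat b|^2\,\tau\,d\omega$, where
$$|\hat b|^2=\frac{2\omega}{\sinh2\omega L}\cdot\frac1{1+\omega\tanh\omega L},\qquad\tau:=\operatorname{Im}(\ln\hat a)'=\sum_n\Big(\frac{\omega_n}{\omega^2+\omega_n^2}-\frac{\nu_n}{\omega^2+\nu_n^2}\Big).$$
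Since $|\tau|\le2L$, dropping the second factor of $|\hat b|^2$ costs $O(L^{-2})$. Replacing $\omega_n$ by $(n-\frac12)\pi/L$ changes $\tau$ by at most $L^{-1}\sum_n\omega_n^{-2}\arctan\omega_n\lesssim\ln L$. This costs $O(L^{-2}\ln L)$.

After the replacement, $\tau(\omega)=\int_0^\infty\sigma(t)\cos\omega t\,dt$ with $\sigma(t):=(1+e^{\pi t/2L})^{-1}$. Furthermore,
$$\frac1{2\pi}\int\frac{2\omega\cos\omega t}{\sinh2\omega L}\,d\omega=\frac{\pi}{8L^2\cosh^2(\pi t/4L)}=-\frac{\sigma'(t)}L .$$
The leading term is therefore
$$-\frac1L\int_0^\infty\sigma\sigma'\,dt=\frac{\sigma(0)^2}{2L}=\frac1{8L}.\qquad∎$$
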